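\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,comma]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mixed Nash Equilibria and Uncoupled Procedures in Random Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Players who know only their own payoffs may have to exchange exponentially many bits before they reach a Nash equilibrium. We ask whether this happens in a typical game. We consider $N$ players with two strategies each and i.i.d.\ payoffs, with ties allowed. For mixed equilibria the answer is negative: with high probability, a deterministic procedure locates an exact equilibrium, to any number of digits, with polynomial communication. For pure equilibria the answer is positive: the communication needed has order exactly $(2/(1+\alpha))^N$, where $\alpha$ is the probability of a tie, so blind search is optimal. The procedure rests on a description of the geometry of mixed equilibria. We show that one of them lies close to any prescribed interior profile, and that there are at least $N^{(1/2-o(1))N}$ of them.
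\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A Nash equilibrium is a convincing prediction only if the players have some way of getting there. A minimal requirement on such a process is that it be \emph{uncoupled}: each player knows their own payoffs and learns about the others only from what they do \citep{HMC}. \citet{HM} asked how long uncoupled procedures take. They proved that in the worst case the time is exponential in the number of players, for both pure and mixed equilibria, even if computation is free and each player has two strategies. \citet{BR} showed that the same holds for approximate equilibria.

The hard games in these results are carefully constructed, so it is natural to ask what happens when payoffs are drawn at random. \citet{ACSZ} studied random games with $N$ players and two strategies. They proved that there are about $(1+\alpha)^N$ pure Nash equilibria (PNE) when the probability $\alpha$ of a tie is positive, and that best-response dynamics reaches one of them when $0<\alpha<2^{3/4}-1$. They left open how long this takes. Behind that question lies a more basic one, which does not refer to any particular dynamics: \emph{can the players of a typical large game reach a Nash equilibrium in a reasonable time?}

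\subsection{Our contribution}

We answer this question in the communication model of \citet{HM}, for the random games of \citet{ACSZ}.

Our main result, Theorem~\ref{th:mixed}, is that polynomial communication suffices to reach an exact mixed equilibrium with high probability. After $N^{O(1)}$ bits the players have isolated an equilibrium, and each further binary digit of it costs $O(N\log N)$ bits. Each player has $2^N$ payoffs, and the equilibrium depends on all of them. The result holds for every nondegenerate payoff distribution with a finite third moment, including those with atoms. The degree of the polynomial is very large, and we make no claim about the cost of the players' private computations.

Pure equilibria behave in the opposite way. Theorem~\ref{th:pure} shows that every procedure needs order $(2/(1+\alpha))^N$ bits to find one, although they are exponentially numerous when $\alpha>0$. Testing profiles one at a time attains this order.

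The reason for the difference is geometric. A PNE gives no sign of its presence at a distance. Mixed equilibria are the zeros of a smooth random field, and there is one close to any prescribed interior profile (Theorem~\ref{th:location}). This also gives a superexponential lower bound on their typical number, whose exponent is sharp for Gaussian payoffs (Theorem~\ref{th:number}).

The proof has three steps. First, we set aside a small group $B$ of players and use a descent method to make all the others nearly indifferent. Second, we show that a small ball around the point reached contains a large family of profiles at which the players outside $B$ are exactly indifferent, and that these profiles point in almost orthogonal directions. Third, a second moment argument shows that the players in $B$ are essentially indifferent at one of these profiles too. The radius of the ball is a negative power of $N$. Hence Taylor polynomials of bounded degree describe the game accurately on the ball, and the players can afford to broadcast them.

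\subsection{Related work}

The number of PNE in random games was studied by \citet{RS} and \citet{ACSZ}, among others. \citet{CNZ} extended the convergence of best-response dynamics to all $\alpha\in(0,1)$. \citet{JSST1,JSST2} proved that simple dynamics converge in almost all generic games with many players that have a PNE. These theorems do not bound the time needed. \citet{McL} computed the expected number of Nash equilibria for Gaussian payoffs. \citet{BVV} found equilibria of random two-player games by enumerating small supports.

The link between uncoupled learning and communication goes back to \citet{CS}. Besides their worst-case bounds, \citet{HM} proved an exponential lower bound for PNE in a Bayesian setting, and a polynomial upper bound for correlated equilibria. Theorem~\ref{th:pure} is in the spirit of the former, and gives the exact order for i.i.d.\ payoffs. Its proof uses the information method of \citet{BJKS}; see \citet{DOR} for set disjointness under product distributions. We know of no earlier subexponential procedure for exact Nash equilibria of random games with many players.

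The closest work in technique is by \citet{MS}. They adapted the Hessian descent of \citet{Sub1} to solve $n-O(\sqrt{n\log n})$ random real polynomial equations in $n$ unknowns, and treated square systems of very high degree by a multiscale exhaustive search. Our first step is a version of their descent, and the use of orthogonal increments in the second step comes from \citet{Sub1}. The equilibrium conditions form a square system, and the main new ingredient here is the treatment of the equations that the descent leaves unsolved. For rotation-invariant square systems, existence of a zero somewhere on the sphere follows from \citet{Sub2}. We need a well-conditioned zero inside a small ball that is chosen adaptively.

\subsection{Organization of the paper}

Section~\ref{se:geometry} concerns the location and number of mixed equilibria. Section~\ref{se:procedures} concerns uncoupled procedures. Section~\ref{se:field} relates random games to a Gaussian field and studies its zeros. Section~\ref{se:proofs} proves the theorems, and Section~\ref{se:conclusions} lists open problems.

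\section{Mixed Nash equilibria in random games}\label{se:geometry}

The set of players is $[N]=\{1,\dots,N\}$ and the set of pure profiles is $\{0,1\}^N$. In the random game $\Xi_N$, the payoff of player $i$ at profile $s$ is $Z_i^s$, and these variables are i.i.d.\ copies of a nonconstant random variable $Z$. For independent copies $Z_1,Z_2$ of $Z$ we put
\[
\alpha=\Prob(Z_1=Z_2),\qquad \beta=(1-\alpha)/2 .
\]
Except in Theorem~\ref{th:pure}, we assume that $\E|Z|^3<\infty$. The symbol $|\cdot|$ denotes the Euclidean norm, and \emph{with high probability} means with probability tending to one as $N\to\infty$.

A mixed profile is a point $x\in[0,1]^N$, where $x_i$ is the probability that player $i$ chooses $1$. Let $\Delta_i(x)$ be the expected gain of player $i$ from choosing $1$ rather than $0$ against $x_{-i}$.

\begin{definition}
A \emph{regular interior equilibrium} is a point $x\in(0,1)^N$ at which $\Delta=(\Delta_1,\dots,\Delta_N)$ vanishes and has an invertible Jacobian. The number of such points is denoted by $\mathcal R_N$.
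\end{definition}

Such a point is an isolated Nash equilibrium in which every player randomizes.

\begin{theorem}[Location of equilibria]\label{th:location}
Fix $\kappa\in(0,1/2)$ and $\varepsilon>0$. Uniformly in $x^0\in[\kappa,1-\kappa]^N$, with high probability $\Xi_N$ has a regular interior equilibrium $x^*$ with $|x^*-x^0|\le N^\varepsilon$.
\end{theorem}

The cube has diameter $\sqrt N$. So the theorem says that a typical player's strategy in $x^*$ is within $N^{-1/2+\varepsilon}$ of the prescribed one.

\begin{theorem}[Number of equilibria]\label{th:number}
For every $\varepsilon>0$, with high probability $\mathcal R_N\ge N^{(1/2-\varepsilon)N}$. If $Z$ is Gaussian, then $\log\mathcal R_N/(N\log N)\to1/2$ in probability.
\end{theorem}

\section{Uncoupled procedures}\label{se:procedures}

\begin{definition}
In an \emph{uncoupled procedure} the players write bits on a public board, one bit at each step. The contents of the board determine who writes next. The bit written is a function of the board and of the writer's own payoffs. Outputs are functions of the board. A \emph{randomized} procedure may also use random variables that are independent of the game.
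\end{definition}

As in \citet{HM}, private computation is free. When the game is played repeatedly, a player can write a bit by choosing an action. So a procedure with $T$ bits yields an uncoupled dynamics with $T$ periods. Conversely, $T$ periods of an uncoupled dynamics with observed actions can be simulated with $NT$ bits.

\begin{theorem}[Mixed equilibria need polynomial communication]\label{th:mixed}
Fix $\kappa\in(0,1/2)$ and $\varepsilon>0$. There is a constant $C$ such that, for all large $N$ and every $x^0\in[\kappa,1-\kappa]^N$, some deterministic uncoupled procedure outputs profiles $x^{(0)},x^{(1)},\dots$ with the following properties.
\begin{enumerate}
\item[(a)] The profile $x^{(m)}$ is output after at most $N^C+CmN\log N$ bits.
\item[(b)] With high probability, uniformly in $x^0$, the game $\Xi_N$ has a regular interior equilibrium $x^*$ such that $|x^*-x^0|\le N^\varepsilon$ and $|x^{(m)}-x^*|\le2^{-m}$ for all $m\ge0$.
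\end{enumerate}
\end{theorem}

\begin{remark}
In a random game the gains $\Delta_i$ at the uniform profile have order $2^{-N/2}$, so equilibria with a fixed additive tolerance are trivial to find. Theorem~\ref{th:mixed} concerns the distance to an \emph{exact} equilibrium, and $m$ may be arbitrarily large compared with $N$.
\end{remark}

\begin{theorem}[Pure equilibria need exponential communication]\label{th:pure}
Let $Z$ be any nonconstant random variable.
\begin{enumerate}
\item[(a)] A randomized uncoupled procedure that uses at most $T$ bits outputs a PNE of $\Xi_N$ with probability at most
\[
(640\,T+2)\Big(\frac{1+\alpha}{2}\Big)^N .
\]
\item[(b)] For every $\lambda\ge1$ there is a deterministic uncoupled procedure with at most $2\lambda^2\beta^{-1}(2/(1+\alpha))^N$ bits such that the probability that a PNE exists and none is found is at most $e^{-\lambda}+1/\lambda$.
\end{enumerate}
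\end{theorem}

In particular, no refinement of best-response dynamics can reach a PNE in subexponential time with probability bounded away from zero.

\section{Zeros of a Gaussian field}\label{se:field}

\subsection{The field of incentives}

We describe mixed strategies by angles $\theta_j\in[0,\pi/2]$, setting $x_j=\sin\theta_j/(\sin\theta_j+\cos\theta_j)$. The derivative of this map lies in $[1/2,1]$. In particular, $x^0\in[\kappa,1-\kappa]^N$ corresponds to some $\theta^0\in[\kappa,\pi/2-\kappa]^N$. Put $\varphi_0=\cos$, $\varphi_1=\sin$, and
\begin{equation}\label{eq:field}
g_i(\theta)=\sum_{s_{-i}}\xi_i^{s_{-i}}\prod_{j\ne i}\varphi_{s_j}(\theta_j),
\qquad
\xi_i^{s_{-i}}=\frac{Z_i^{(1,s_{-i})}-Z_i^{(0,s_{-i})}}{\sqrt{2\operatorname{Var}Z}} .
\end{equation}
The $\xi$'s are i.i.d.\ with mean $0$ and variance $1$. The function $g_i$ is known to player $i$, and equals $\Delta_i$ times a positive smooth function. Hence regular interior equilibria correspond to the zeros of $g=(g_1,\dots,g_N)$ in $(0,\pi/2)^N$ at which the Jacobian is invertible.

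For $S\subseteq[N]\setminus\{i\}$ let $c_{i,S}(\theta)=(\prod_{j\in S}\partial_j)g_i(\theta)$. The vectors $(\varphi_0,\varphi_1)$ and $(\varphi_0',\varphi_1')$ form an orthonormal basis of $\R^2$. Therefore $(c_{i,S}(\theta))_S$ is an orthogonal transform of $(\xi_i^{s_{-i}})_{s_{-i}}$, and
\begin{equation}\label{eq:expand}
g_i(\theta+h)=\sum_{S\not\ni i}c_{i,S}(\theta)\prod_{j\in S}\sin h_j\prod_{j\notin S\cup\{i\}}\cos h_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
\partial_ig_i=0,\qquad \partial_jg_i(\theta)=g_i(\theta+\tfrac\pi2e_j)\quad(j\ne i).
\end{equation}

Let $f:\R^N\to\R^N$ be the field defined by \eqref{eq:field} with i.i.d.\ standard normal $\xi$'s. It satisfies \eqref{eq:expand} and \eqref{eq:shift}, and at every fixed $\theta$ its coefficients $c_{i,S}(\theta)$ are i.i.d.\ standard normal.

Fix $\gamma\in(0,1/100]$ and set
\begin{gather*}
k=\lfloor N^{1-8\gamma}\rfloor,\quad K=\lfloor N^{1-6\gamma}\rfloor,\quad q=N^{-\gamma/2},\quad d=\lceil4/\gamma\rceil,\quad M=\lceil500d/\gamma\rceil,\\
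L=\sqrt N\log N,\qquad \mu=\sqrt k/8,\qquad \delta=N^{-30}.
\end{gather*}
Let $\tau$ be the largest multiple of $\delta^2$ not exceeding $N^{-\gamma/(2d)}$. Note that $d$ and $M$ are constants and that $k\ge N^{0.92}-1$. Let $A$ consist of the first $N-k$ players and $B$ of the last $k$, and write
\[
a=(f_i)_{i\in A},\qquad b=(f_i)_{i\in B}.
\]
The fields $a$ and $b$ are independent.

Throughout, $N$ is large, and $c,C$ are positive constants that depend only on $\gamma$, $\kappa$ and the law of $Z$. We write $\|\cdot\|$ for the operator norm of a multilinear map, $\|\cdot\|_F$ for the Frobenius norm, and $P_U$ for the orthogonal projection on $U$. We put $\smin(J)=\min_{|u|=1}|J^{\mathsf T}u|$. The matrix $I_i$ is the $N\times N$ identity with its $i$th diagonal entry replaced by zero. A GOE matrix is symmetric, with independent centered normal entries of variance $1$ above the diagonal and $2$ on it.

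We use the following known results.
\begin{enumerate}
\item[(F1)] If $X$ is a standard normal vector and $\Phi$ is a linear map, then $|\Phi X|\le(\E|\Phi X|^2)^{1/2}+t$ except with probability $e^{-t^2/(2\|\Phi\|^2)}$. An $m\times n$ standard normal matrix with $m\le n$ has $\smin\ge\sqrt n-\sqrt m-t$ except with probability $e^{-t^2/2}$ \citep{DS}.
\item[(F2)] For $l\le N/2$, the $l$th smallest singular value of an $N\times N$ standard normal matrix lies in $[cl/\sqrt N,Cl/\sqrt N]$ except with probability $Ce^{-cl^2}$ \citep{Sza}; see also \citet{Wei}.
\item[(F3)] For large $m$, an $m\times m$ GOE matrix has at least $m/6$ eigenvalues below $-\sqrt m$ except with probability $e^{-cm^2}$. This follows from the large deviation principle for the spectral measure \citep[Theorem~2.6.1]{AGZ}, since the semicircle law gives mass greater than $0.19$ to $[-2,-1]$.
\item[(F4)] (Yurinskii's coupling.) Let $X$ be a sum of independent centered vectors $X_s\in\R^n$, let $\eta>0$, and put $\rho=n\eta^{-3}\sum_s\E|X_s|^3$. There is a centered Gaussian vector $X'$ with the same covariance such that $\Prob(|X-X'|>3\eta)\le C\rho(1+|\log\rho|/n)$ \citep[Chapter~10, Theorem~10]{Pol}.
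\end{enumerate}

The first result reduces a general payoff distribution to the Gaussian one.

\begin{proposition}\label{pr:coupling}
Given $\theta^0\in[\kappa,\pi/2-\kappa]^N$, the game and the field $f$ can be coupled so that the pairs $((Z_i^s)_s,f_i)$, $i\in[N]$, are independent and the following holds with high probability. On the ball $|\theta-\theta^0|\le N^{1/4}$, all partial derivatives of order at most $M+1$ of all the functions $g_i-f_i$ are bounded by $e^{-cN}$.
\end{proposition}

\begin{proof}
We treat each player separately. Let $m=\lfloor N/\sqrt{\log N}\rfloor$. The vector $X=(c_{i,S}(\theta^0))_{|S|\le m}$ of coefficients of $g_i$ has dimension $n=e^{o(N)}$ and identity covariance. It has the form $\sum_s\xi_i^{s}o_s$ with deterministic vectors $o_s$, where $\sum_s|o_s|^2=n$ and every entry of $o_s$ is at most $(\cos\kappa)^{N-1}$ in absolute value. Hence
\[
\sum_s\E|\xi_i^so_s|^3\le Cn^{3/2}(\cos\kappa)^{N-1}.
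\]
By (F4) there is a standard normal vector $X'$ with $|X-X'|\le e^{-cN}$ except with probability $e^{-cN}$. Complete $X'$ with independent standard normal coefficients for $|S|>m$, and define $f_i$ by \eqref{eq:expand}. By Chebyshev's inequality, all coefficients of $g_i$ and $f_i$ at $\theta^0$ are bounded by $2^N$ except with probability $2^{-N}$.

Let $|h|_1\le2N^{3/4}$. The weights in \eqref{eq:expand} form a unit vector, so
\[
|g_i(\theta^0+h)-f_i(\theta^0+h)|\le|X-X'|+2^{N+1}\sum_{l>m}\frac{|h|_1^l}{l!}\le e^{-cN}+e^{-N}.
\]
By \eqref{eq:shift}, each derivative in the statement is either zero or a value of $g_i-f_i$ at such a point. A union bound over $i$ completes the proof.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{le:bounds}
With high probability $\|\nabla^mf(\theta)\|\le L$ for all $\theta\in\R^N$ and all $0\le m\le M+1$. We call this event $\mathcal E$.
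\end{lemma}

\begin{proof}
The covariance of $f_i$ is $\prod_{j\ne i}\cos(\theta_j-\theta_j')=\E\cos\ip{\epsilon}{\theta-\theta'}$, where $\epsilon_i=0$ and the other $\epsilon_j$ are independent signs. For unit vectors $v_l$, the variance of $\nabla^mf_i(\theta)[v_1,\dots,v_m]$ is therefore $\E\prod_l\ip{\epsilon}{v_l}^2\le C$. So $\ip{u}{\nabla^mf(\theta)[v_1,\dots,v_m]}$ is centered normal with variance at most $C$ for every unit vector $u$.

Let $\Lambda_m=\sup_\theta\|\nabla^mf(\theta)\|$. By \eqref{eq:shift}, $\|\nabla^mf(\theta)-\nabla^mf(\theta')\|\le\Lambda_m|\theta-\theta'|_1$. Take a $\frac14$-net of $[0,2\pi]^N$ in the $\ell^1$ norm and a $\frac1{4(m+1)}$-net of the unit sphere. Then $\Lambda_m$ is at most twice the maximum of $e^{CN\log N}$ such normal variables. Hence $\Lambda_m\le C\sqrt{N\log N}$ with high probability.
\end{proof}

By the \emph{grid} we mean $2\pi N^{-201}\mathbb Z^N$. Every point of $\R^N$ is within $N^{-200}$ of the grid.

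\begin{lemma}\label{le:uniform}
With high probability the following hold at every grid point $z$, with $G=\nabla a(z)$.
\begin{enumerate}
\item[(a)] There is a subspace $V(z)\subseteq\ker G$ of dimension at least $k/8$ whose unit vectors satisfy $\ip{a(z)}{\nabla^2a(z)[v,v]}\le-\frac12\sqrt k\,|a(z)|$.
\item[(b)] There is a subspace $W(z)$ of dimension at least $K/8$ whose unit vectors satisfy $|Gv|\le CK/\sqrt N$ and $\ip{a(z)}{\nabla^2a(z)[v,v]}\le0$.
\item[(c)] Let $U\subseteq\R^A$ be spanned by the left singular vectors of $G$ with singular value less than $1$. If $|a(z)|\le1$, there is a unit vector $v\in\ker G$ such that
\[
|P_U\nabla^2a(z)[v,v]|\le N^{0.39},\qquad
\big|P_{\ker G}(\nabla^2a(z)[v,\cdot])^{\mathsf T}u\big|\ge\tfrac14\sqrt k\,|u|\quad\text{for all }u\in U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity there are $N^{201N}$ grid points to consider. It suffices to bound the probability of failure at a fixed $z$ by $e^{-cN^{1.1}}$.

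By \eqref{eq:expand}, the entries $G_{ij}$ with $j\ne i$ are standard normal, $G_{ii}=0$, and
\[
\nabla^2a_i(z)=H_i-a_i(z)I_i .
\]
Here $H_i$ is symmetric, vanishes on the diagonal and in row and column $i$, and has standard normal entries elsewhere. All these variables and $a(z)$ are independent, apart from the symmetry of $H_i$. We fill in the missing entries with independent normal variables. Thus $G$ consists of the rows indexed by $A$ of $\Gamma-\operatorname{diag}(\Gamma)$, where $\Gamma$ is an $N\times N$ standard normal matrix. Also, $Y_i=H_i+E_i$ are independent GOE matrices, where $E_i$ holds the added entries. For $u\in\R^A$ write $H^u=\sum_iu_iH_i$, and likewise $Y^u$ and $E^u$. If $|u|=1$, then $Y^u$ is a GOE matrix and $\E\|E^u\|_F^2\le4N$. In all uses of (F1) below for $H$ and $E$, the linear map has norm at most $\sqrt2$.

\emph{Singular values.} By (F1), the diagonal of $\Gamma$ has Euclidean norm at most $N^{0.55}$ except with probability $e^{-cN^{1.1}}$. Then at most $N^{0.7}$ diagonal entries exceed $N^{0.2}$ in absolute value. Consider only vectors that vanish on these coordinates. By (F2) with $l=2K$, there is a $K$-dimensional subspace $W_0$, determined by $\Gamma$, on which $|Gv|\le CKN^{-1/2}|v|$. By (F2) with $l=\lfloor N^{3/4}\rfloor$, we have $|G^{\mathsf T}u|\ge(cN^{1/4}-N^{0.2})|u|\ge|u|$ on a subspace of $\R^A$ of codimension at most $r:=2N^{3/4}$. Hence $\dim U\le r$. From now on we condition on $\Gamma$ and $a(z)$.

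\emph{Proof of (a) and (b).} Let $u=a(z)/|a(z)|$, and let $F$ be a fixed subspace of dimension $m\in\{k,K\}$. By (F3) and (F1), except with probability $e^{-cm^2}$, the quadratic form $Y^u$ is at most $-\sqrt m\,|v|^2$ on a subspace of $F$ of dimension at least $m/6$, and $\|E^u\|_F\le m/10$. The restriction of $E^u$ to that subspace has at most $m/25$ eigenvalues below $-\sqrt m/2$. So $H^u$ is at most $-\frac12\sqrt m\,|v|^2$ on a subspace of dimension at least $m/6-m/25\ge m/8$. Finally,
\[
\sum_ia_i(z)\nabla^2a_i(z)=|a(z)|H^u-\sum_ia_i(z)^2I_i\preceq|a(z)|H^u .
\]
Taking $F\subseteq\ker G$ with $m=k$ gives (a), and taking $F=W_0$ gives (b).

\emph{Proof of (c).} Fix orthonormal vectors $v_1,\dots,v_k\in\ker G$ and an orthonormal basis $(u_n)$ of $U$. Let $k_0=\lfloor k/2\rfloor$. For $j\le k_0$ let $S_j(Y)$ be the matrix with entries $v_j^{\mathsf T}Y^{u_n}v_l$, with rows indexed by $n$ and columns by $l>k_0$. Define $S_j(E)$ and $S_j(H)$ in the same way.

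The $S_j(Y)$ are independent standard normal matrices. By (F1), each has $\smin\ge\sqrt k/2$ except with probability $e^{-ck}$. So, except with probability $e^{-ck^2}$, this fails for at most $k_0/4$ indices $j$. Also by (F1), except with probability $e^{-crk}$,
\[
\sum_{j\le k_0}\|S_j(E)\|_F^2\le9rN,\qquad \sum_{j\le k_0}\sum_n(v_j^{\mathsf T}H^{u_n}v_j)^2\le6rk_0 ,
\]
because the two expectations are at most $4rN$ and $2rk_0$. Therefore some $j\le k_0$ satisfies
\[
\smin(S_j(Y))\ge\sqrt k/2,\qquad \|S_j(E)\|_F^2\le36rN/k_0=o(k),\qquad \sum_n(v_j^{\mathsf T}H^{u_n}v_j)^2\le24r .
\]
Take $v=v_j$ and use $S_j(H)=S_j(Y)-S_j(E)$. The terms $a_i(z)I_i$ form a bilinear map of norm at most $|a(z)|\le1$, so both inequalities in (c) follow.
\end{proof}

Let $\mathcal G$ be the event that the conclusions of Lemma~\ref{le:uniform} hold and that the bounds of Lemma~\ref{le:bounds} hold for $a$. It has high probability and depends only on $a$.

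\subsection{The equations of the players in $A$}

All statements in this subsection are deterministic consequences of $\mathcal G$. For a center $\theta^\circ\in\R^N$ put
\[
\Psi_{\theta^\circ}(\theta)=|a(\theta)|+\mu|\theta-\theta^\circ|^2 .
\]

\begin{lemma}[Descent]\label{le:descent}
Assume $\mathcal G$. If $|a(\theta)|\ge N^{-21}$ and $\mathcal I\subseteq[N]$ has fewer than $k/8$ elements, then some unit vector $v$ that vanishes on $\mathcal I$ satisfies $\Psi_{\theta^\circ}(\theta+\delta v)\le\Psi_{\theta^\circ}(\theta)-\delta^2$.
\end{lemma}

\begin{proof}
Let $z$ be a grid point nearest to $\theta$. Choose a unit vector $v\in V(z)$ that vanishes on $\mathcal I$, with its sign chosen so that $\ip{v}{\theta-\theta^\circ}\le0$. The quadratic term of $\Psi_{\theta^\circ}$ increases by at most $\mu\delta^2=\delta^2\sqrt k/8$. Since $\nabla a(z)v=0$,
\[
y:=a(\theta+\delta v)-a(\theta)=\tfrac12\delta^2\nabla^2a(z)[v,v]+O(L\delta^3).
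\]
The unit vectors $a(\theta)/|a(\theta)|$ and $a(z)/|a(z)|$ differ by at most $2LN^{-179}$. Hence
\[
|a(\theta)+y|\le|a(\theta)|+\frac{\ip{a(\theta)}{y}}{|a(\theta)|}+\frac{|y|^2}{2|a(\theta)|}\le|a(\theta)|-\tfrac14\delta^2\sqrt k+o(\delta^2).\qedhere
\]
\end{proof}

\begin{lemma}[Well-conditioned zeros]\label{le:zero}
Assume $\mathcal G$. For every $\theta^\circ\in\R^N$ there is a point $\zeta$ with
\[
a(\zeta)=0,\qquad \smin(\nabla a(\zeta))\ge N^{-5},\qquad |\zeta-\theta^\circ|\le(|a(\theta^\circ)|/\mu)^{1/2}+2N^{-5}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ minimize $\Psi_{\theta^\circ}$. Then $\mu|\theta-\theta^\circ|^2\le|a(\theta^\circ)|$, and $|a(\theta)|<N^{-21}$ by Lemma~\ref{le:descent}. A nearest grid point $z$ has $|a(z)|\le2N^{-21}$. The Jacobian $G$ at $z$ may be nearly singular, and we now move slightly to repair this.

Take $U$ and $v$ from Lemma~\ref{le:uniform}(c). Put $\eta=N^{-5}$ and $Q=\frac12\nabla^2a(z)[v,v]$. By the definition of $U$, there is a vector $h$ with $Gh=-\eta^2P_{U^\perp}Q$ and $|h|\le L\eta^2$. At $z'=z+\eta v+h$, Taylor's formula gives
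\[
a(z')=\eta^2P_UQ+O(L^2\eta^3),\qquad J:=\nabla a(z')=G+\eta\nabla^2a(z)[v,\cdot]+O(L^2\eta^2).
\]
In particular, $|a(z')|\le\eta^2N^{0.39}$.

We claim that $\sigma:=\smin(J)\ge\eta\sqrt k/5$. Write a unit vector $u\in\R^A$ as $u_1+u_2$, with $u_1\in U$ and $u_2\perp U$, so that $|G^{\mathsf T}u|\ge|u_2|$. If $|u_2|\ge3L\eta$, then $|J^{\mathsf T}u|\ge|u_2|-2L\eta\ge L\eta$. Otherwise, projecting on $\ker G$ removes the term $G^{\mathsf T}u$, and
\[
|J^{\mathsf T}u|\ge\tfrac14\eta\sqrt k\,|u_1|-O(L^2\eta^2)\ge\eta\sqrt k/5 .
\]
This proves the claim.

Since $N^{0.39}=o(k/L)$, we have $|a(z')|\le\sigma^2/(4L)$. Consider the ball of radius $2|a(z')|/\sigma$ around $z'$ in the affine space $z'+(\ker J)^\perp$. On this ball $\|\nabla a-J\|\le\sigma/2$. So, with $J^+$ the pseudoinverse of $J$, the map $y\mapsto y-J^+a(y)$ is a $\frac12$-contraction of the ball into itself. Its fixed point $\zeta$ is a zero of $a$, with $\smin(\nabla a(\zeta))\ge\sigma/2\ge\eta$ and $|\zeta-z'|=o(\eta)$.
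\end{proof}

The zero set of $a$ has dimension $k$ near these points. The next result shows that within a small ball it spreads out as if its dimension were $K$, which is much larger. This surplus will pay for the $k$ remaining equations.

\begin{proposition}\label{pr:spread}
Assume $\mathcal G$ and let $|a(\theta^*)|\le1$. There is a finitely supported probability measure $\nu$ on $\R^N$ with the following properties, where $t=t(w)=(\tan w_j)_{j\in[N]}$.
\begin{enumerate}
\item[(a)] For $w$ in the support, $|w|\le2\sqrt\tau$, $a(\theta^*+w)=0$, and $\smin(\nabla a(\theta^*+w))\ge N^{-5}$.
\item[(b)] For $w$ in the support, $\tau/2\le|t|^2\le2\tau$ and $|t|_\infty\le2q\sqrt\tau$.
\item[(c)] If $w,w'$ are independent with law $\nu$, then $|\ip{t(w)}{t(w')}|\le2q\tau$ except with probability $8e^{-Kq^2/36}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We run a random walk of $\tau/\delta^2$ steps from $y_0=0$. Given $y_j$, let $\theta_j=\theta^*+y_j$, and let $z_j$ be a nearest grid point. The vectors of $W(z_j)$ that are orthogonal to $y_j$ and to $\nabla a(\theta_j)^{\mathsf T}a(\theta_j)$ form a subspace of dimension at least $K/9$. Fix an orthonormal basis of it, choose $v$ uniformly among the basis vectors and their negatives, and set $y_{j+1}=y_j+\delta v$. Call $y$ the endpoint of the walk.

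By orthogonality, $|y|^2=\tau$. The linear term in the Taylor expansion of $|a|^2$ vanishes at each step, so Lemma~\ref{le:uniform}(b) gives
\begin{align*}
|a(\theta_{j+1})|^2-|a(\theta_j)|^2
&=\delta^2\big(|\nabla a(z_j)v|^2+\ip{a(z_j)}{\nabla^2a(z_j)[v,v]}\big)+O(L^2\delta^3)\\
&\le C\delta^2K^2/N .
\end{align*}
Hence $|a(\theta^*+y)|\le CK\sqrt{\tau/N}$.

Since $\cosh s\le1+s^2$ for $|s|\le1$, every vector $h$ with $|h|\le1/\delta$ satisfies $\E[e^{\delta\ip{h}{v}}\mid y_0,\dots,y_j]\le1+9\delta^2|h|^2/K$. Therefore $\E e^{\ip hy}\le e^{9\tau|h|^2/K}$. For a unit vector $u$, the choice $h=\pm Kq\,u/(18\sqrt\tau)$ yields
\begin{equation}\label{eq:subgauss}
\Prob\big(|\ip uy|\ge q\sqrt\tau\big)\le2e^{-Kq^2/36}.
\end{equation}
In particular, the event $|y|_\infty\le q\sqrt\tau$ has probability at least $1/2$, and we condition on it. By \eqref{eq:subgauss}, two independent conditioned copies satisfy $|\ip y{y'}|\le q\tau$ except with probability $8e^{-Kq^2/36}$.

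For each possible value of $y$, apply Lemma~\ref{le:zero} with $\theta^\circ=\theta^*+y$ and put $w=\zeta-\theta^*$. Let $\nu$ be the law of $w$. We have
\[
|w-y|\le C\big(K\sqrt{\tau/(Nk)}\big)^{1/2}+2N^{-5}\le C\tau^{1/4}N^{-\gamma}=o(q\sqrt\tau).
\]
Also $|t-w|\le|w|_\infty^2|w|=o(q\sqrt\tau)$. Thus $|t-y|=o(q\sqrt\tau)$, and all three properties follow.
\end{proof}

\subsection{The equations of the players in $B$}

\begin{proposition}\label{pr:last}
Fix a realization of $a$ in $\mathcal G$ and a point $\theta^*$ with $|a(\theta^*)|\le1$. Except for a set of realizations of $b$ whose probability tends to zero, uniformly in $a$ and $\theta^*$, the event $\mathcal E$ implies that some point $\theta$ satisfies
\[
|\theta-\theta^*|\le2\sqrt\tau,\qquad |f(\theta)|\le N^{-30},\qquad \smin(\nabla f(\theta))\ge N^{-12}.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be as in Proposition~\ref{pr:spread}. Below, $w$ and $w'$ belong to its support, and $t=t(w)$, $t'=t(w')$. By \eqref{eq:expand}, for $i\in B$,
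\[
f_i(\theta^*+w)=\chi_i(w)\sum_{S\not\ni i}c_{i,S}\prod_{j\in S}t_j,\qquad \chi_i(w)=\prod_{j\ne i}\cos w_j\in[\tfrac12,1],
\]
where the $c_{i,S}$ are i.i.d.\ standard normal. For $|S|=d$, write $c_{i,S}=c_{i,S}'+c_{i,S}''$ with independent $\mathcal N(0,1/2)$ summands. Let $\psi_i$ be the part of $f_i(\theta^*+\cdot)$ that comes from the $c''_{i,S}$, and let $\ell_i$ be the rest. The fields $\psi=(\psi_i)_{i\in B}$ and $\ell=(\ell_i)_{i\in B}$ are independent, and each has independent components.

\emph{Step 1: covariances.} The covariance of $\psi_i(w)$ and $\psi_i(w')$ is $\frac12\chi_i(w)\chi_i(w')\mathsf e_d$, where $\mathsf e_d$ is the $d$th elementary symmetric polynomial in the numbers $t_jt_j'$, $j\ne i$. Let $\mathsf p_m$ be their $m$th power sum. By Proposition~\ref{pr:spread}(b), $\mathsf p_2\le8q^2\tau^2$.

If $w=w'$, then $\mathsf p_1\ge\tau/3$, and $d!\,\mathsf e_d\ge\mathsf p_1^d-\binom d2\mathsf p_2\mathsf p_1^{d-2}\ge\mathsf p_1^d/2$. Hence
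\begin{equation}\label{eq:var}
cN^{-\gamma/2}\le\operatorname{Var}\psi_i(w)\le1 .
\end{equation}
Call $w,w'$ \emph{separated} if $|\ip t{t'}|\le2q\tau$. In that case $|\mathsf p_1|\le3q\tau$, and $|\mathsf p_m|\le\mathsf p_2^{m/2}\le(3q\tau)^m$ for $m\ge2$. Newton's identities $m\mathsf e_m=\sum_{j=1}^m(-1)^{j-1}\mathsf e_{m-j}\mathsf p_j$ give $|\mathsf e_d|\le(3q\tau)^d$ by induction. So the correlation of $\psi_i(w)$ and $\psi_i(w')$ is at most $Cq^d\le CN^{-2}$ in absolute value.

\emph{Step 2: a second moment bound.} Define
\[
\mathcal A_w=\{|f_i(\theta^*+w)|\le N^{-31}\text{ for all }i\in B\},\qquad p_w=\Prob(\mathcal A_w\mid\ell).
\]
Call $w$ \emph{typical} if $|\ell(w)|^2\le k\log N$. Since $\E|\ell(w)|^2\le k$, this has probability at least $1-1/\log N$. Put
\[
X=\sum_w\nu(w)\,\one\{w\text{ typical}\}\,\frac{\one_{\mathcal A_w}}{p_w},\qquad R=kN^{\gamma/2}\log^2N .
\]
Then $\E X\ge1-1/\log N$. If $w$ is typical and $\mathcal A_w$ holds, then \eqref{eq:var} gives
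\[
\sum_{i\in B}\frac{\psi_i(w)^2}{\operatorname{Var}\psi_i(w)}\le R .
\]
Integrating the normal density over the box that defines $\mathcal A_w$, we obtain $p_w\ge(cN^{-31})^ke^{-R/2}\ge e^{-R}$ for typical $w$.

For $|\rho|\le1/2$, the standard bivariate normal density with correlation $\rho$ at a point $(s,s')$ is at most $\exp(\rho^2+|\rho|(s^2+s'^2))$ times the product of its marginals. So for typical $w$ and $w'$,
\[
\frac{\Prob(\mathcal A_w\cap\mathcal A_{w'}\mid\ell)}{p_wp_{w'}}\le
\begin{cases}
\exp(CN^{-2}R)&\text{if they are separated},\\
e^R&\text{in any case}.
\end{cases}
\]
By Proposition~\ref{pr:spread}(c),
\[
\E X^2\le\exp(CN^{-2}R)+8\exp(R-Kq^2/36)=1+o(1),
\]
because $R\le N^{1-7.5\gamma}\log^2N$ while $Kq^2\sim N^{1-7\gamma}$. Thus $X\to1$ in $L^2$.

\emph{Step 3: conditioning of the Jacobian.} Let $J=\nabla f(\theta^*+w)$, with rows $J_i$, and put
\[
\mathcal B_w=\{\|J\|\le L,\ \smin(J)<N^{-12}\}.
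\]
Let $\mathsf Q_w$ be the probability measure with density $\one_{\mathcal A_w}/p_w$. We show that $\mathsf Q_w(\mathcal B_w)=o(1)$ uniformly in $w$.

The density is a function of $\ell(w)$ and $\psi$. Hence the conditional law of $J$ given $(\ell(w),\psi)$ is the same under $\mathsf Q_w$ as under $\Prob$. Every coefficient of $\ell_i$ has variance at least $1/2$. So the covariance matrix of $(\ell_i(w),\nabla\ell_i(w))$ dominates half that of $(f_i,\nabla f_i)$, which is $\operatorname{diag}(1,I_i)$. Consequently, given $(\ell(w),\psi)$, the rows $J_i$ with $i\in B$ are independent Gaussian vectors with covariance at least $\frac12I_i$.

For $i\in B$, let $n_i$ be a unit vector that is orthogonal to all the other rows of $J$ and determined by them. Fix $i'\in B\setminus\{i\}$. If $|I_in_i|\le N^{-3}$ and $\|J\|\le L$, then $\ip{J_{i'}}{n_i}=0$ forces $|J_{i'i}|\le2LN^{-3}$, which has probability at most $CLN^{-3}$. The probability that $|I_in_i|>N^{-3}$ and $|\ip{J_i}{n_i}|\le N^{-5}$ is at most $CN^{-2}$, as we see by conditioning on the other rows. Summing over $i$, we find that, except with probability $o(1)$, the bound $\|J\|\le L$ implies $|\ip{J_i}{n_i}|>N^{-5}$ for all $i\in B$.

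In that case, consider a unit vector $u=(u_A,u_B)$. Taking the inner product of $J^{\mathsf T}u$ with each $n_i$ gives the first of the following bounds, and Proposition~\ref{pr:spread}(a) gives the second:
\[
|J^{\mathsf T}u|\ge N^{-5.5}|u_B|,\qquad |J^{\mathsf T}u|\ge N^{-5}|u_A|-L|u_B| .
\]
Using the first when $|u_B|\ge N^{-6}$ and the second otherwise, we get $\smin(J)\ge N^{-12}$. This proves that $\mathsf Q_w(\mathcal B_w)=o(1)$.

\emph{Step 4: conclusion.} The variable $X'=\sum_w\nu(w)\one_{\mathcal A_w\cap\mathcal B_w}/p_w$ has mean $\sum_w\nu(w)\mathsf Q_w(\mathcal B_w)=o(1)$. So with high probability $X>1/2>X'$, and then $\mathcal A_w\setminus\mathcal B_w$ holds for some $w$. On $\mathcal E$, the point $\theta=\theta^*+w$ has the required properties.
\end{proof}

\section{Proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:geometry}}

Theorem~\ref{th:location} is contained in Theorem~\ref{th:mixed}(b), which is proved below without using Section~\ref{se:geometry}.

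\begin{proof}[Proof of Theorem~\ref{th:number}]
Apply Theorem~\ref{th:location} with $\kappa=1/4$ and with $\varepsilon/2$ in place of $\varepsilon$. By Fubini's theorem and Markov's inequality, with high probability the balls of radius $N^{\varepsilon/2}$ around the regular interior equilibria cover half of $[1/4,3/4]^N$. Each ball has volume at most $(2\pi eN^{\varepsilon-1})^{N/2}$. Hence
\[
\mathcal R_N\ge2^{-N-1}(2\pi e)^{-N/2}N^{(1-\varepsilon)N/2}\ge N^{(1/2-\varepsilon)N}.
\]
The upper bound is the first moment computation of \citet{McL}. For Gaussian payoffs $g$ has the law of $f$, and the Kac--Rice formula \citep[Theorem~6.2]{AW} gives
\[
\E\mathcal R_N=(\pi/2)^N(2\pi)^{-N/2}\,\E|\det\nabla f(0)|\le\sqrt{N!},
\]
since $\E(\det\nabla f(0))^2$ is the number of derangements of $[N]$. Markov's inequality completes the proof.
\end{proof}

\subsection*{Proofs of Section~\ref{se:procedures}}

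\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Take $\gamma=\min\{\varepsilon/3,1/100\}$, and let $\theta^0$ correspond to $x^0$. The procedure uses only the true field $g$. We analyze it under the coupling of Proposition~\ref{pr:coupling}, and assume that $\mathcal E$, $\mathcal G$ and the conclusion of that proposition hold. Whenever the procedure chooses a point, it follows a fixed rule that depends on the board. If no admissible point exists in Stage~2, it outputs arbitrary profiles.

\emph{Reports.} In a \emph{report at} $\theta$, each player $i$ writes all partial derivatives of $g_i$ at $\theta$ of order at most $M$. They are truncated to $[-2L,2L]$ and rounded to multiples of $N^{-M-120}$. A report takes $O(N^{M+1}\log N)$ bits and determines an approximate Taylor polynomial $\hat f=(\hat a,\hat b)$. By the choice of $M$, we have $L(2\sqrt\tau)^M\le N^{-110}$. So, if $|\theta-\theta^0|\le N^{1/5}$, then
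\begin{equation}\label{eq:taylor}
|\hat f-f|\le N^{-100}\quad\text{and}\quad\|\nabla\hat f-\nabla f\|\le N^{-100}
\end{equation}
on the ball of radius $2\sqrt\tau$ around $\theta$.

\emph{Stage 1: descent.} Let $\mathcal Q=\{\theta:|\theta-\theta^0|_\infty\le\kappa/2\}$, and start at $\theta^0$. At the current point $\theta$ the players make a report and form
\[
\hat\Psi(\theta')=|\hat a(\theta')|+\mu|\theta'-\theta^0|^2 .
\]
If some $\theta'\in\mathcal Q$ with $|\theta'-\theta|\le\delta$ satisfies $\hat\Psi(\theta')\le\hat\Psi(\theta)-\delta^2/2$, they move to such a point, using only $\hat a$ to select it. Otherwise the stage ends. It also ends if more than $4L/\delta^2$ moves have been made. Call the last point $\theta^*$. It is a function of the payoffs of the players in $A$.

By \eqref{eq:taylor} and induction, each move lowers $\Psi_{\theta^0}$ by at least $\delta^2/4$. Since $\Psi_{\theta^0}(\theta^0)\le L$, the limit on the number of moves is not reached, and all visited points satisfy
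\[
|\theta-\theta^0|^2\le L/\mu\le N^{5\gamma}.
\]
In particular, the set $\mathcal I$ of coordinates with $|\theta_j^*-\theta_j^0|>\kappa/4$ has fewer than $k/8$ elements. If $|a(\theta^*)|\ge N^{-21}$, then Lemma~\ref{le:descent} with this set would provide another admissible move. Hence $|a(\theta^*)|<N^{-21}$.

\emph{Stage 2: isolating an equilibrium.} Using the report at $\theta^*$, the players choose a point $y_0$ with
\[
|y_0-\theta^*|\le2\sqrt\tau,\qquad |\hat f(y_0)|\le2N^{-30},\qquad \smin(\hat J)\ge N^{-12}/2,
\]
where $\hat J=\nabla\hat f(y_0)$. The field $b$ is independent of the pair $(a,\theta^*)$. We may therefore apply Proposition~\ref{pr:last} conditionally on this pair. Together with \eqref{eq:taylor}, it shows that such a point exists with high probability.

Let $\mathcal T(y)=y-\hat J^{-1}g(y)$. On the ball $|y-y_0|\le N^{-14}$ we have $\|\nabla g-\hat J\|\le N^{-13}$, and so $\|\nabla\mathcal T\|\le2/N$. Moreover $|g(y_0)|\le3N^{-30}$, so $|\mathcal T(y_0)-y_0|\le6N^{-18}$. Hence $\mathcal T$ has a fixed point $y_\infty$ with $|y_\infty-y_0|\le N^{-17}$. It is a zero of $g$ at which $\nabla g$ is invertible. It satisfies $|y_\infty-\theta^0|_\infty<\kappa$ and $|y_\infty-\theta^0|\le N^{3\gamma}\le N^\varepsilon$. Thus it corresponds to a regular interior equilibrium $x^*$ with $|x^*-x^0|\le N^\varepsilon$.

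\emph{Stage 3: further digits.} In round $m=0,1,\dots$, each player $i$ writes the integer nearest to $2^mN^{31}g_i(y_m)$, truncated to $[-N^{15},N^{15}]$. The players compute $y_{m+1}$ as $\mathcal T(y_m)$, with these rounded values in place of $g(y_m)$. Suppose that $|y_m-y_\infty|\le2^{-m}N^{-17}$. Then $|g(y_m)|\le2L\,2^{-m}N^{-17}$, so no truncation occurs, and
\[
|y_{m+1}-y_\infty|\le\frac2N\,2^{-m}N^{-17}+2N^{12}\,2^{-m}N^{-30}\le2^{-m-1}N^{-17}.
\]
The output $x^{(m)}$ is the profile that corresponds to $y_m$, and (b) follows by induction.

On every input, the first two stages use at most $N^{M+62}$ bits, and each round of the third uses $O(N\log N)$ bits. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pure}]
Put $p=1-\beta=(1+\alpha)/2\ge1/2$. Let $X_{i,s}$ be the indicator that player $i$ has no profitable deviation at $s$, so that $\E X_{i,s}=p$. Call a profile even or odd according to its number of ones. As $i$ ranges over $[N]$ and $s$ over the profiles of one parity, the variables $X_{i,s}$ depend on disjoint pairs of payoffs, and so they are independent.

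(a) By conditioning on the randomness, we may assume that the procedure is deterministic. We may also assume that it writes exactly $T$ bits. Let $\mathcal F_t$ be generated by the first $t$ bits, and put
\[
\pi_{i,s}(t)=\E[X_{i,s}\mid\mathcal F_t],\qquad Y_s(t)=\prod_i\pi_{i,s}(t),\qquad D_s(t)=\sum_i(\pi_{i,s}(t)-p)^2 .
\]
Each possible content of the board corresponds to a product set of payoff tables. So the players' tables are independent given $\mathcal F_t$, and $Y_s(t)=\Prob(s\text{ is a PNE}\mid\mathcal F_t)$ is a martingale with $Y_s(0)=p^N$. For the same reason, only the writer's factor in $Y_s$ changes at each step.

By Pinsker's inequality, the mutual information between $X_{i,s}$ and the final board is at least $2\E(\pi_{i,s}(T)-p)^2$. By independence, these informations sum to at most $T\log2$ over each parity class. Hence
\begin{equation}\label{eq:info}
\sum_s\E D_s(T)\le T .
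\end{equation}

Let $\sigma_s$ be the first time at which $Y_s\ge2p^N$ or $D_s\ge1/16$, and let $\sigma_s=\infty$ if there is no such time up to $T$. Before $\sigma_s$, every $\pi_{i,s}$ is at least $1/4$, so the product of any $N-1$ of them is at most $8p^N$. This has two consequences. First, $Y_s(\sigma_s)\le8p^N$ when $\sigma_s\le T$. Second, up to time $\sigma_s$, each increment of $Y_s$ is at most $8p^N$ times the increment of the writer's factor, in absolute value. Since martingale increments are orthogonal,
\[
\E\big(Y_s(\sigma_s\wedge T)-p^N\big)^2\le64p^{2N}\,\E D_s(T).
\]
Chebyshev's inequality for $Y_s$ and Doob's inequality for the submartingale $D_s$ give $\Prob(\sigma_s\le T)\le(64+16)\,\E D_s(T)$. By optional stopping,
\[
\Prob(s\text{ is a PNE},\ \sigma_s\le T)=\E\big[Y_s(\sigma_s)\one\{\sigma_s\le T\}\big]\le640p^N\,\E D_s(T).
\]
The output $\hat s$ is $\mathcal F_T$-measurable, so
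\[
\Prob(\hat s\text{ is a PNE},\ \sigma_{\hat s}=\infty)=\E\big[Y_{\hat s}(T)\one\{\sigma_{\hat s}=\infty\}\big]\le2p^N .
\]
Summing the previous bound over $s$ and using \eqref{eq:info} proves (a).

(b) To test a profile $s$, the players write $X_{1,s},X_{2,s},\dots$ until the first zero. This takes at most $1/\beta$ bits on average. If $\lambda p^{-N}\le2^{N-1}$, they test $\lceil\lambda p^{-N}\rceil$ even profiles, and by independence the probability that none is a PNE is at most $e^{-\lambda}$. Otherwise they test all profiles. In both cases the expected number of bits is at most $2\lambda p^{-N}/\beta$. By Markov's inequality, stopping at $\lambda$ times this bound adds at most $1/\lambda$ to the probability of failure.
\end{proof}

\section{Conclusions and open problems}\label{se:conclusions}

In a random game with many players, the exponential communication barrier persists for pure equilibria and disappears for mixed ones. The probability of ties determines the exact cost of the former. It plays no role in the polynomial bound for the latter.

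Several questions remain. With $\gamma=1/100$, the exponent in our proof is about $2\cdot10^7$, and we have made no attempt to reduce it. What is the true exponent? Stage~2 is a search over a ball in dimension $N$. Can the private computations be done in time polynomial in $N$, given an oracle for expected payoffs? Is there a behaviorally natural dynamics that achieves a polynomial bound? Finally, it would be interesting to treat more than two strategies and dependent payoffs.

\section{List of symbols}

\begin{tabular}{p{.17\textwidth}p{.76\textwidth}}
$A$, $B$ & the first $N-k$ players and the last $k$ players\\
$a$, $b$ & the components of $f$ indexed by $A$ and by $B$\\
$d$ & degree of the terms used in Proposition~\ref{pr:last}\\
$\mathcal E$, $\mathcal G$ & the events defined in Lemma~\ref{le:bounds} and after Lemma~\ref{le:uniform}\\
$f$, $g$ & the Gaussian field and the field of the game, see \eqref{eq:field}\\
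$K$, $q$ & effective dimension and overlap scale in Proposition~\ref{pr:spread}\\
$L$ & uniform bound on the derivatives of $f$\\
$M$ & order of the derivatives in a report\\
$\mathcal R_N$ & number of regular interior equilibria\\
$\alpha=1-2\beta$ & probability of a tie\\
$\delta$, $\sqrt\tau$ & step size and scale of the ball searched in Stage~2\\
$\Xi_N$ & the random game\\
$\Psi_{\theta^\circ}$ & the function decreased in Lemma~\ref{le:descent}, with penalty weight $\mu$
\end{tabular}

\end{document}
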